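\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}

\title{Extensive chaos in the sixth-order convective Cahn--Hilliard equation at small deposition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

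\begin{document}
\maketitle

\begin{abstract}
We prove that the sixth-order convective Cahn--Hilliard equation has space-time chaos for every sufficiently small deposition rate $\delta\ne0$. On every circle of length $L\ge C|\delta|^{-1/3}$ the global attractor has topological entropy at least $c\delta^2L$. We reduce the equation to the motion of facets, uniformly in their number, and find a finite cluster of facets with chaotic dynamics. The drift of each cluster can be steered, so that arbitrarily many clusters coexist for all time. The proof uses no numerical computation.
\end{abstract}

\section{Introduction}

Savina {\it et al.}\ \cite{savina} described the faceting of a growing crystal by surface diffusion through the equation
\begin{equation}\label{height}
h_t=\frac\delta2|\nabla h|^2+\Delta\big(\Delta^2h-\operatorname{div}DW(\nabla h)\big).
\end{equation}
Here $h$ is the height of the surface and $\delta$ is the deposition rate. In one dimension $W(u)=\frac14(u^2-1)^2$, and the slope $u=h_x$ of an $L$-periodic surface solves
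\begin{equation}\label{hcch}
u_t=\delta uu_x+\big(u_{xx}-W'(u)\big)_{xxxx},\qquad x\in\R/L\Z,\qquad \int_0^Lu\,dx=0 .
\end{equation}
For $\delta=0$ this is a gradient flow. For $\delta\neq0$ it contains the nonlinearity of the Kuramoto--Sivashinsky equation.

Stationary kinks were studied by matched asymptotics in \cite{savina,kemw}. Equation \eqref{hcch} generates a continuous semigroup on the space $\dot H^2_{per}$ of periodic $H^2$ functions with zero mean, and this semigroup has a global attractor \cite{kory,konary}. Simulations \cite{savina,konary} show coarsening and convergence for small $\delta$, and spatio-temporal chaos for large $\delta$. Rybka and Wheeler \cite{rw} proved that for almost every $L$ there is $\delta_2(L)>0$ such that all solutions converge to steady states when $|\delta|<\delta_2(L)$.

Two questions remain. The first is whether a small deposition rate rules out complicated dynamics on large domains. The second is whether the model really has spatio-temporal chaos, that is, entropy which grows in proportion to the size of the domain. We answer both.

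\begin{theorem}\label{main}
There are positive constants $\delta_0,c,C$ such that the following holds whenever $0<|\delta|\le\delta_0$ and $L\ge C|\delta|^{-1/3}$. The global attractor of \eqref{hcch} contains a compact invariant set $\cK$ of functions with $|u|\le2$. For every $T>0$ there are at least $\exp(c\delta^2LT)$ eternal solutions in $\cK$, any two of which differ by at least $\frac14$ at some point of $[0,L]\times[0,T]$. In particular, the topological entropy of the semigroup on the attractor satisfies
\[
h_{top}\ge c\,\delta^2L .
\]
\end{theorem}

We note three consequences. First, by the variational principle there is an ergodic measure of positive entropy. Its typical trajectories converge to no steady state, travelling wave or periodic orbit. Thus no $\delta_2>0$ serves for all large periods in the theorem of \cite{rw}. Second, let $N(L,T)$ be the largest number of eternal solutions on the whole line, bounded by $2$, which are $\frac14$-separated on $[0,L]\times[0,T]$. Then
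\[
\liminf_{L,T\to\infty}\frac{\log N(L,T)}{LT}\ge c\delta^2,
\]
so the equation on the line has positive space-time entropy (see \cite{ce} for this notion). Third, for the quartic two-dimensional potential of \cite{rw}, the solutions of \eqref{height} that depend on one coordinate obey \eqref{hcch} after rescaling $u$ and $\delta$. The same entropy bound therefore holds on the two-dimensional torus.

We do not claim that $\cK$ attracts an open set of data, so there is no conflict with the simulations. We also do not treat large $\delta$, or upper bounds for the entropy.

To our knowledge, chaos has not been proved before for \eqref{hcch} at any value of $\delta$. Nor do we know of a lower bound linear in $L$ for the entropy of the unforced Kuramoto--Sivashinsky or fourth-order convective Cahn--Hilliard equation. On a fixed domain, computer-assisted proofs of chaos were given by Wilczak and Zgliczy\'nski \cite{wz} for the Kuramoto--Sivashinsky equation and by Cadiot \cite{cadiot} for the forced Navier--Stokes equations. Mielke and Zelik \cite{mz} constructed space-time chaos for a Swift--Hohenberg equation forced periodically in space and time.

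The work closest to ours is that of Turaev and Zelik \cite{tz}, who proved positivity of the space-time entropy for an autonomous equation of Ginzburg--Landau type. We take our overall plan from them: find a localised chaotic structure by means of a Shilnikov loop, place many copies far apart, and use their symbolic dynamics to prevent collisions. Their solitons sit on an exponentially stable background. Equation \eqref{hcch} is a conservation law, so it has no such background, and it has no coefficients that could be tuned to a bifurcation.

Let us describe the method. For small $\delta$ we consider surfaces made of facets with slopes $\pm1$ and lengths of order $|\delta|^{-1/3}$. In Section \ref{s-outer} we show that the velocities of long facets are damped oscillating functions of their lengths. In Section \ref{s-red} we justify this description, with errors independent of the number of facets. This is in the spirit of \cite{cp,abf}; a formal sharp-interface theory for the fourth-order equation is in \cite{word}.

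A cluster of facets drifts both horizontally and vertically, and either drift can destroy the facets that separate it from its neighbours. Section \ref{s-struct} isolates a robust property of a vector field which allows both drifts to be kept bounded, however many copies are coupled. In Section \ref{s-ent} we construct a cluster with this property. The order and the sizes of its hills replace the missing parameters: they let us reproduce a perturbed Duffing equation with a pair of Shilnikov loops.

\paragraph{A note on notation.} Finite-dimensional spaces carry the maximum norm $|\cdot|$, and $\|\cdot\|$ is the $L^2$ norm. For a function on $[0,T]$ we write $\|x\|_\gamma=\operatorname{ess\,sup}e^{-\gamma t}|x(t)|$. The space $C^\alpha(E)$ consists of the bounded H\"older functions from $\R$ to $E$. Letters introduced inside a proof are local to it.

\section{The outer problem for \eqref{hcch}}\label{s-outer}

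\subsection{Scaling and coordinates}\label{ss-coord}

The substitution $u\mapsto-u$ changes the sign of $\delta$, so we let $\delta=2\eps^3>0$. We take $\eps x$ and $\eps^5t$ as new variables and call them $x$ and $t$ again. On the circle of length $\eps L$ we obtain
\begin{equation}\label{scaled}
u_t=\cJ_x,\qquad \cJ=\eps^{-1}(u^2-1)-M_{xxx},\qquad \eps M=W'(u)-\eps^2u_{xx}.
\end{equation}
A configuration of kinks is a sequence $X=(X_i)$ with $X_{i+n}=X_i+\eps L$, where $n$ is even. The facet $(X_i,X_{i+1})$ has length $\ell_i$ and slope $\sigma_i=(-1)^i$. In this subsection and in Section \ref{s-red} we assume that $1\le\ell_i\le\ell_*$. \emph{Constants may depend on $\ell_*$, but not on $n$ or $\eps$.}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac25]$ and $\chi=1$ on $[\frac35,\infty)$. The functions $\phi_i(y)=\chi(y-i+1)-\chi(y-i)$ form a partition of unity. We move the kinks to the integers by setting
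\[
x=y+\sum_i(X_i-i)\phi_i(y),\qquad J=\frac{dx}{dy}=1+\sum_i(\ell_i-1)\chi'(y-i),\qquad D=J^{-1}\partial_y .
\]
Function spaces are taken over $y\in\R/n\Z$. We write $\langle f,g\rangle=\int f\bar gJ\,dy$, and $\sigma=\sigma_i$ on $(i,i+1)$. Outside $\Omega=\{\operatorname{dist}(y,\Z)>\frac13\}$ we have $J=1$.

For a small fixed $b>0$ let $\rho_j=\exp(-b\sum_i\operatorname{dist}(i,j)\phi_i)$. These weights are locally constant outside $\Omega$, and their derivatives are $O(b\rho_j)$. The uniformly local version of a norm is $\|f\|_{E,\ul}=\max_j\|\rho_jf\|_E$. For a Sobolev norm it is equivalent to the largest of the norms on intervals of length two.

Formally $\eps^{-1}(u^2-1)$ tends to $\sigma M$ on the facets. At each kink it has an atom of mass $-\kappa$, where $\kappa=\int_\R(1-\tanh^2(z/\sqrt2))\,dz$. This suggests the \emph{outer problem}: find $M\in H^2$, vanishing on $\Z$, such that
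\begin{equation}\label{outer}
\langle D^2M,D^2\varphi\rangle+\langle\sigma M,D\varphi\rangle=\kappa\sum_i\varphi'(i)
\end{equation}
for all real $\varphi\in H^2$ vanishing on $\Z$.

\begin{lemma}\label{l-outer}
Problem \eqref{outer} has a unique solution. This remains true for any right-hand side $f$ with $|f(\varphi)|\le\sum_i\|\varphi\|_{H^2(i,i+1)}$, and then $\|M\|_{H^2,\ul}\le C$.
\end{lemma}
\begin{proof}
If $M$ vanishes on $\Z$, then $\langle\sigma M,DM\rangle=0$ and $\|M\|_{H^2}\le C\|D^2M\|$. So the Lax--Milgram lemma applies. Testing with $\rho_j^2M$ and absorbing the terms of order $b$ gives $\|\rho_jM\|^2_{H^2}\le C\|\rho_jM\|_{H^2}$.
\end{proof}

For the solution of \eqref{outer}, the function $\sigma M-D^3M$ is constant on each facet. We call this constant $V_i(\ell)$; it is the vertical velocity of the facet. Differentiating \eqref{outer} and using the lemma, we see that the first two derivatives of $\ell\mapsto V(\ell)$ are bounded in the maximum norm.

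\subsection{Velocities of long facets}

The rising facet $2j$ and the falling facet $2j+1$ form the \emph{hill} $j$. Let $\psi$ solve
\begin{equation}\label{psi}
\psi''+\psi'+\psi=0,\quad\psi(0)=1,\quad\psi'(0)=0,\qquad\text{and put}\quad F=\psi-\psi',\quad G=\psi+\psi' .
\end{equation}
Explicitly, $\psi(s)=e^{-s/2}\big(\cos\frac{\sqrt3s}2+\frac1{\sqrt3}\sin\frac{\sqrt3s}2\big)$.

\begin{lemma}\label{l-long}
There are arbitrarily large numbers $\Lambda$, and numbers $\nu_\Lambda>0$, with the following property. If $\ell_{2j}=\Lambda+l_j$ and $\ell_{2j+1}=\Lambda+r_j$ with all $l_j,r_j\ge-R$, then as $\Lambda\to\infty$
\[
\frac{V_{2j}+\kappa/2}{\nu_\Lambda}=F(l_j)+G(r_j)+O(e^{-\Lambda/2}),\qquad
\frac{V_{2j+1}+\kappa/2}{\nu_\Lambda}=G(l_j)+F(r_j)+O(e^{-\Lambda/2}).
\]
The errors are estimated in $C^1$ for the maximum norm, with constants depending only on $R$.
\end{lemma}
\begin{proof}
At each kink $M=0$, $M_x$ is continuous, and $M_{xx}$ jumps by $-\kappa$. On a facet let $s$ be the distance from the top of the hill, and let $P=\sigma M$. Then $P+P_{sss}=V_i$, so
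\[
P=V_i+\alpha_ie^{-s}+\re\big(\beta_ie^{\omega(s-\ell_i)}\big),\qquad\omega=e^{\ii\pi/3}.
\]
At a kink both values of $P$ vanish and the two values of $P_s$ agree. The two values of $P_{ss}$ add up to $\kappa$ at a top and to $-\kappa$ at a valley.

These conditions form a banded linear system for $(V_i,\alpha_i,\beta_i)$. Delete the terms containing $e^{-\ell_i}$ or $e^{-\omega\ell_i}$. Then the conditions at the tops determine $V$ and $\alpha$, and those at the valleys determine $\beta$, with a uniformly bounded inverse. The solution is $-V_i=\alpha_i=\kappa/2$ and $\beta_i=\beta$, where $\re\beta=\kappa/2$ and $\re(\omega\beta)=0$. Hence in the full system $\beta_i=\beta+O(e^{-\Lambda/2})$ in $C^1$.

The function $z(\ell)=\re(\beta e^{-\omega\ell})$ is a nonzero solution of $z''+z'+z=0$. Let the subscripts $1,2$ refer to the two facets of a hill, in either order. Up to $O(e^{-\Lambda})$, the conditions at its top are
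\[
V_1+\alpha_1+z_1=0,\qquad\alpha_1+z_1'=\alpha_2+z_2',\qquad\alpha_1+\alpha_2+z_1''+z_2''=\kappa .
\]
They give $V_1+\frac\kappa2=-\frac32z_1-\frac12z_2-z_2'+O(e^{-\Lambda})$. Let $\Lambda$ be a point where $-2z-z'$ has a positive local maximum, and call the maximum $2\nu_\Lambda$. It is a fixed multiple of $e^{-\Lambda/2}$. At $\ell=\Lambda+s$ we have $-2z-z'=2\nu_\Lambda\psi(s)$ and $z-z'=2\nu_\Lambda\psi'(s)$. Therefore $-\frac32z=\nu_\Lambda F(s)$ and $-\frac12z-z'=\nu_\Lambda G(s)$.
\end{proof}

\section{A reduction of \eqref{hcch} to the motion of facets}\label{s-red}

We shall treat all errors as functionals of the whole trajectory.

\begin{definition}
Let $\cP$ be a set of Lipschitz paths $[0,T]\to\R^n$. A map $e:\cP\to L^\infty(0,T;\R^n)$ is \emph{$(\eta,\gamma)$-small} if for all $x,\tilde x\in\cP$
\[
\|e[x]\|_0\le\eta,\qquad\|e[x]-e[\tilde x]\|_\gamma\le\eta\big(\|x-\tilde x\|_\gamma+\|\dot x-\dot{\tilde x}\|_\gamma\big).
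\]
\end{definition}

Fix a configuration $X^0$ with $\sum\sigma_i\ell^0_i=0$. Raising each facet by $H_i$ moves the kinks and changes the lengths to
\begin{equation}\label{XH}
X_i(H)=X_i^0-\frac{\sigma_i}2(H_i-H_{i-1}),\qquad\ell_i(H)=\ell_i^0+\frac{\sigma_i}2(H_{i+1}-H_{i-1}).
\end{equation}

\begin{proposition}\label{p-red}
Given $\ell_*,S,\gamma>0$, there are $\eps_0$ and $C$ such that the following holds for all $\eps\le\eps_0$, $n$, $X^0$ and $T$. Let $\cP$ be the set of paths $H:[0,T]\to\R^n$ with $|\dot H|\le S$ and $3\le\ell_i(H)\le\ell_*-2$. There is a $(C\eps^{1/4},\gamma)$-small map $E$ on $\cP$ such that each solution $H\in\cP$ of
\begin{equation}\label{red}
\dot H=V(\ell(H))+E[H]
\end{equation}
yields a solution $u\in C([0,T];H^4)$ of \eqref{scaled} with zero mean. It satisfies $|u|\le2$, $\|u(t)\|_{H^4}\le C(\eps,n)$, and
\begin{equation}\label{shape}
|u-\sigma_i|\le\tfrac12\qquad\text{on }\ [X_i(H)+\eps^{1/2},X_{i+1}(H)-\eps^{1/2}].
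\end{equation}
\end{proposition}

\subsection{The linearised operator}

On $|y-i|\le\frac12$ let $\sigma_iU(y)$ be an odd nondecreasing function of $y-i$, the same for all $i$. We take it equal to $\pm1$ for $|y-i|\ge\frac14$, and equal to $\tanh((y-i)/\sqrt2\eps)$ up to $O(e^{-c/\eps})$ in every $C^k$. Let $Z_i=\phi_iU'$, so that $\int Z_i\,dy=2\sigma_i$. Let $\Pi$ be the orthogonal projection onto the span of the $Z_i$. It does not depend on $X$, and it commutes with the weights $\rho_j$. Put
\[
\sL=W''(U)-\eps^2D^2,\qquad\|w\|_\cH=\|w\|+\eps\|w'\|,\qquad\cV=\{w\in H^4:\Pi w=0\}.
\]
The functions $\sL Z_i$ and $W'(U)-\eps^2U''$ are exponentially small. For $w\in\cV$ we always write $m=(I-\Pi)\sL w$.

\begin{lemma}\label{l-ell}
Let $\eps$ be small, $w\in\cV$ and $r=w-m/2$. Then:
\begin{enumerate}
\item[(a)] $\langle\sL w,w\rangle\ge c\|w\|_\cH^2$, and hence $\|w\|_\cH\le C\|m\|$;
\item[(b)] $\|m\|_{H^2}\le C\|D^2m\|$, and $|m(y)|\le C(\eps+|y-i|)\|m\|_{H^2(i-1,i+1)}$ for $|y-i|\le1$;
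\item[(c)] $\|r\|+\eps\|r'\|+\eps^2\|r''\|\le C\eps^{3/2}\|m\|_{H^2}$;
\item[(d)] $\|w\|_{H^2(\Omega)}+\eps^2\|w\|_{H^4(\Omega)}\le C\|m\|_{H^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On the line, the operator $-\partial_z^2+W''(\tanh(z/\sqrt2))$ has essential spectrum $[2,\infty)$. The positive function $\partial_z\tanh(z/\sqrt2)$ lies in its kernel, so the operator is coercive on the orthogonal complement of this function. Localise $w$ by cut-off functions whose squares add up to one, the $i$-th being $1$ on the support of $Z_i$. The localisation error is $O(\eps^2)\|w\|^2$. So $\langle\sL w,w\rangle\ge c\|w\|^2$, and $W''\ge-1$ gives the bound for $\eps w'$.

(b) We have $\langle m,Z_i\rangle=0$, and $Z_i$ has one sign. Hence the real and imaginary parts of $m$ vanish somewhere in each interval $[i-\frac14,i+\frac14]$, which gives the first inequality. Also $|m(i)|\le C\eps\max_{|y-i|\le1}|m'|$, which gives the second.

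(c) Normalise $\|m\|_{H^2}=1$. We have $\Pi r=0$ and
\[
(I-\Pi)\sL r=(I-\Pi)\big(\tfrac32(1-U^2)m+\tfrac12\eps^2D^2m\big).
\]
By (b) the right-hand side is $O(\eps^{3/2})$ in $L^2$. Coercivity bounds $\|r\|_\cH$. The equation then bounds $\eps^2r''$, because $\Pi\sL r$ is exponentially small.

(d) Let $\zeta$ be a cut-off function which is $1$ on $\Omega$ and $0$ within distance $\frac14$ of $\Z$. By (c), $(2-\eps^2D^2)(\zeta r)=O(\eps^2)$ in $L^2$. Thus $\|\zeta r\|_{H^2}\le C$. The $H^4$ bound follows from $\eps^2D^2w=2w-m$ on $\Omega$.
\end{proof}

We give $\cV$ the norm $\|m\|_{H^2}$, computed with $J=1$. The operator $\sL$ depends on $X$ only on $\Omega$. So by (d) other choices of $X$ give uniformly equivalent norms. For the same reason the operator
\[
\cA_Xw=D^4m-D(2Uw),\qquad\cA_X:\cV\to H^{-2},
\]
is bounded together with its derivatives with respect to $\ell$, and conjugation by $\rho_j$ changes it by $O(b)$. The bounds also hold in the uniformly local norms. If $\|w\|_{\cV,\ul}\le1$, then (b) and (c), applied to $\rho_jw$, give
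\begin{equation}\label{pointwise}
|w'|\le C,\qquad|w(y)|\le C(\eps+\operatorname{dist}(y,\Z)),\qquad\|w''\|_{L^2,\ul}\le C\eps^{-1/2}.
\end{equation}

We now use the fast time $s=t/\eps$. With uniformly local norms on $\cV$, $\cH$ and $H^{-2}$, set
\[
\mathfrak X=\big(C^{3/4}(\cV)\cap C^{5/4}(\cH)\big)\times C^{1/4}(\R^n),\qquad\mathfrak Y=C^{3/4}(H^{-2})+C^{1/4}(\cH).
\]

\begin{lemma}\label{l-lin}
Let $X(s)$, $s\in\R$, satisfy $|d\ell/ds|\le S\eps$. If $\eps$ is small, then for each $f\in\mathfrak Y$ the equation
\begin{equation}\label{lin}
w_s+\cA_{X}w-\sum_ic_iZ_i=f
\end{equation}
has a unique solution $(w,c)\in\mathfrak X$, and $\|(w,c)\|_{\mathfrak X}\le C\|f\|_{\mathfrak Y}$.
\end{lemma}
\begin{proof}
{\it Step 1.} Fix $X$ and $\omega\in\R$, and let $\lambda=1+|\omega|$. We claim that the solutions of $\ii\omega w+\cA_Xw-\sum c_iZ_i=f=f_1+f_2$ satisfy
\begin{equation}\label{res}
\lambda^{1/2}\|w\|_\cH+\|w\|_\cV+\lambda^{-1/2}\|c\|_{\ell^2}\le C\big(\|f_1\|_{H^{-2}}+\lambda^{-1/2}\|f_2\|_\cH\big).
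\end{equation}
Testing with $m$ eliminates $c$:
\[
\ii\omega\langle\sL w,w\rangle+\langle D^2m,D^2m\rangle+\int(Um+2Ur)\bar m'\,dy=\langle f,m\rangle .
\]
The integral is $O(\|m\|^2_{H^2})$. Its real part is $-\frac12\int U'|m|^2+\re\int2Ur\bar m'$, which is $O(\eps^{3/2})\|m\|^2_{H^2}$ by Lemma \ref{l-ell}. Taking first the real and then the imaginary part, we find
\[
\lambda\|w\|_\cH^2+\|m\|^2_{H^2}\le C|\langle f,m\rangle| .
\]
Since $\Pi$ is uniformly bounded on $\cH$, we have $|\langle f_2,m\rangle|\le C\|f_2\|_\cH\|w\|_\cH$. This proves the bounds for $w$. Testing the equation with $\phi_i$ gives the bound for $c$.

The operator $(w,c)\mapsto f$ from $\cV\times\mathbb C^n$ to $H^{-2}$ is Fredholm of index zero, by ellipticity. So it is invertible. Conjugation by $\rho_j$ produces an error $O(b)\|\rho_jw\|_\cV$ in $H^{-2}$, which can be absorbed. Thus \eqref{res} holds in the uniformly local norms, with $|c|$ in place of $\|c\|_{\ell^2}$.

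{\it Step 2.} The derivative of $(w,c)$ in $\omega$ solves the same problem with $f_2=-\ii w$. So each derivative gains a factor $\lambda^{-1}$. We apply Amann's multiplier theorem \cite{amann}, valid for arbitrary Banach spaces $E_1,E_2$: if $\|a^{(k)}(\omega)\|_{E_1\to E_2}\le(1+|\omega|)^{\mu-k}$ for $k\le2$, and $\alpha$ and $\alpha+\mu$ are positive and not integers, then the multiplier $a$ maps $C^{\alpha+\mu}(E_1)$ to $C^\alpha(E_2)$ with norm at most $C(\alpha,\mu)$. This proves the lemma for constant $X$.

{\it Step 3.} In general, multiply \eqref{lin} by a cut-off function $\theta(s)$ on the scale $\eps^{-1/2}$, and freeze $X$ at a point $s_0$ of its support. The errors $\theta'w$ and $\theta(\cA_X-\cA_{X(s_0)})w$ are $O(\eps^{1/2})\|(w,c)\|_{\mathfrak X}$ in $C^{3/4}(H^{-2})$. The supremum over all translates of $\theta$ gives the estimate. Existence follows by the method of continuity, deforming $X$ linearly to a constant.
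\end{proof}

\subsection{Proof of Proposition \ref{p-red}}

{\it Step 1. The equation for the remainder.} Write $u=U(y)+\eps w(y,s)$ in the coordinates of a moving configuration $X$. For $c\in\R^n$ put $\hat c=\sum c_i\phi_i$. Then \eqref{scaled} holds if $c=dX/dt$ and
\begin{equation}\label{w}
w_s+\cA_Xw-\sum_ic_iZ_i=\eps^{-1}(U^2)'+\cN,\qquad\cN=\eps D(w^2)-D^4(M-m)+\eps\hat c\,Dw,
\end{equation}
where
\[
M-m=3\eps Uw^2+\eps^2w^3+\Pi\sL w+\eps^{-1}(W'(U)-\eps^2U'').
\]
The last two terms are exponentially small. For $w_1,w_2$ as in \eqref{pointwise}, the functions $U''w_1w_2$ and $U'(w_1w_2)'$ are bounded, and $(w_1w_2)''$ is $O(\eps^{-1/2})$ in the uniformly local $L^2$ norm. The same bound holds for $(w_1w_2w_3)''$. Also $\|Dw\|_{\cH,\ul}\le C\|w\|_{\cV,\ul}$. Hence, on bounded sets, $(w,c,\ell)\mapsto\cN$ maps $\mathfrak X\times C^{3/4}(\R^n)$ to $\mathfrak Y$ with size and Lipschitz constant $O(\eps^{1/2})$.

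{\it Step 2. The static problem.} The term $\eps^{-1}(U^2)'$ is bounded in the uniformly local $H^{-2}$ norm. By \eqref{res} with $\omega=0$, the equation
\[
\cA_Xw^0-\sum_ic_i^0Z_i=\eps^{-1}(U^2)'
\]
has a solution $(w^0,c^0)(X)$, bounded together with its derivatives in $\ell$. Let $m^0=(I-\Pi)\sL w^0$ and
\[
V^\eps_i(\ell)=\int\chi'(y-i)(2Uw^0-D^3m^0)\,dy .
\]
Suppose that $\varphi$ vanishes on $\Z$ and has $H^2$ norm one near $i$. Then
\[
\langle Z_i,\varphi\rangle=O(\eps),\qquad\int_{|y-i|<1/2}\eps^{-1}(1-U^2)\varphi'\,dy=\kappa\varphi'(i)+O(\eps^{1/2}).
\]
By Lemma \ref{l-ell}, $m^0(i)=O(\eps)$, and $2Uw^0-\sigma m^0=O(\eps^{3/2})$ locally in $L^2$. So $m^0-\sum m^0(i)\phi_i$ solves \eqref{outer} up to $O(\eps^{1/2})$, and Lemma \ref{l-outer} gives $|V^\eps-V|\le C\eps^{1/2}$. Both maps have bounded second derivatives. By interpolation,
\begin{equation}\label{static}
V^\eps-V=O(\eps^{1/4})\quad\text{in }C^1\text{ on }\{2\le\ell_i\le\ell_*-1\}.
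\end{equation}

{\it Step 3. A fixed point.} Let $H\in\cP$, extended by constants outside $[0,T]$, and write $X^H=X(H)$. We solve \eqref{w} for $s\in\R$, with $c$ as an unknown, together with
\begin{equation}\label{shift}
X_i=X^H_i+\tfrac12\eps\sigma_i\mu_i,\qquad\mu_i=\langle w,\phi_i\rangle .
\end{equation}
Let $\tilde X$ be a mollification of $X^H$ on the unit scale in $s$. Put $(w,c)=(w^0,c^0)(\tilde X)+(v,d)$ and $X=X^H+\eps^{1/2}\xi$. The equations become $\xi_i=\frac12\eps^{1/2}\sigma_i\mu_i$ and
\[
v_s+\cA_{X^H}v-\sum_id_iZ_i=\cN-\partial_sw^0(\tilde X)+(\cA_{\tilde X}-\cA_X)w^0(\tilde X)+(\cA_{X^H}-\cA_X)v .
\]
The functions $\partial_s\tilde X$ and $\tilde X-X^H$ are linear in $\dot H$ and are $O(\eps)$ in $C^{3/4}$. So on the unit ball of $\mathfrak X\times C^{3/4}(\R^n)$ the right-hand sides have size $O(\eps^{1/2})$. Their Lipschitz constants with respect to $(v,d,\xi)$ and to $(H,\dot H)\in L^\infty$ are also $O(\eps^{1/2})$. By Lemma \ref{l-lin} and the contraction principle there is a solution $(v,d,\xi)=O(\eps^{1/2})$.

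To compare the solutions for two paths, multiply the difference of the equations by a smooth weight $\varrho(s)$. We take $\varrho$ comparable to $e^{-\gamma\bar t}$, where $\bar t$ is the point of $[0,T]$ nearest to $\eps s$, and with derivatives $O(\eps\varrho)$. The extra term, which is $\varrho'$ times the difference of the $v$'s, is absorbed. All other terms are local in $s$ up to distance one. So the solution also depends on $H$ with Lipschitz constant $O(\eps^{1/2})$ in the weighted norms.

With $\cJ=\eps^{-1}(U^2-1)+2Uw+\eps w^2-D^3M$, define
\[
\cJ_i=\int\chi'(y-i)(\cJ+\eps\hat cw)\,dy,\qquad E_i[H]=\cJ_i-V_i(\ell(H)).
\]
By the preceding estimates the map $H\mapsto(\cJ_i-V_i^\eps(\ell(H)))_i$ is $(C\eps^{1/2},\gamma)$-small. By \eqref{static}, $E$ is $(C\eps^{1/4},\gamma)$-small.

{\it Step 4. Consistency.} By \eqref{shift}, $X$ is Lipschitz in time. Equation \eqref{w} reads $w_s-\sum c_iZ_i-\eps\hat cDw=D\cJ$. Test it with $\phi_i$ and use $\partial_sJ=\eps\sum\dot X_j\phi_j'$, where the dot is $d/dt$. This gives
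\[
\frac{d\mu_i}{ds}-2\sigma_ic_i+\eps\sum_j(c_j-\dot X_j)\int\phi_i\phi_j'w\,dy=\cJ_i-\cJ_{i-1}.
\]
If $H$ solves \eqref{red}, then $\dot H_i=\cJ_i$. So \eqref{XH} and \eqref{shift} give $2\sigma_i\dot X_i=d\mu_i/ds-(\cJ_i-\cJ_{i-1})$. Therefore $|\dot X-c|\le C\eps|\dot X-c|$. Hence $\dot X=c$, and $u$ solves \eqref{scaled} on $[0,T]$.

Finally, $\int u\,dx=\sum\sigma_i\ell_i+\eps\sum\mu_i=\sum\sigma_i\ell_i(H)=0$. The bounds for $u$ follow from $\|w\|_{\cV,\ul}\le C$ and $|X-X^H|\le C\eps$. \qed

\section{Structural analysis of weakly coupled systems}\label{s-struct}

\begin{definition}\label{d-prol}
A smooth vector field $f$ on an open subset of $\R^d$ is \emph{prolific} if there are a compact set $K$ in its domain and positive numbers $S,\gamma,\eta,r,\tau$ with the following property. Let $N\ge1$, let $T$ be a positive integer multiple of $\tau$, and let $\cP$ be the set of paths $x:[0,T]\to K^N$ with $|\dot x|\le S$. For every $(\eta,\gamma)$-small map $e$ on $\cP$, the system
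\[
\dot x_j=f(x_j)+e_j[x],\qquad j=1,\dots,N,
\]
has $2^{NT/\tau}$ solutions in $\cP$ whose mutual uniform distances are at least $r$.
\end{definition}

This property is preserved by smooth changes of variables near $K$ and by multiplication of $f$ by a positive constant. It is also preserved by $C^1$-small changes of $f$ near $K$, which can be included in $e$. The next lemma allows us to add variables.

\begin{lemma}\label{l-slave}
Let $f$ be prolific and let the matrix $A$ have no eigenvalues on the imaginary axis. Let $g_1,g_2$ be smooth near $K\times\{|v|\le1\}\times\{0\}$, with $g_1(x,0,0)=0$ and $g_2(x,v,0)=0$. Let $\lambda_\mu>0$. Assume that either $A$ is stable or $\lambda_\mu\to\infty$ as $\mu\to0$. Then the system
\[
\dot x=f(x)+g_1(x,v,\mu),\qquad\dot v=\lambda_\mu\big(Av+g_2(x,v,\mu)\big)
\]
is prolific for all small $\mu>0$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be convolution over $[0,T]$ with the decaying Green function of $d/dt-\lambda_\mu A$. For small $\mu$, the function $v=\mathcal Gh$ satisfies
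\[
\|v\|_\beta+\lambda_\mu^{-1}\|\dot v\|_\beta\le C\lambda_\mu^{-1}\|h\|_\beta,\qquad\beta=0,\gamma .
\]
Take the compact set $K\times\{|v|\le1\}$ and the speed bound $\max(S,\lambda_\mu)$. Let $(e^1,e^2)$ be $(\eta',\gamma)$-small, where $\eta'=\mu\min(1,\lambda_\mu)$. For $x\in\cP$ the map
\[
v\mapsto\mathcal G\big(\lambda_\mu g_2(x,v,\mu)+e^2[x,v]\big)
\]
is a contraction of $\{|v|\le1,\ |\dot v|\le\lambda_\mu\}$ in the norm $\|v\|_\gamma+\lambda_\mu^{-1}\|\dot v\|_\gamma$. Its fixed point $v[x]$ is uniformly $O(\mu)$. In this norm it has Lipschitz constant $O(\mu)$ with respect to $\|x\|_\gamma+\|\dot x\|_\gamma$. So $x\mapsto g_1(x,v[x],\mu)$ is $(C\mu,\gamma)$-small. Fix $\mu$ with $C\mu\le\eta/2$, and then decrease $\eta'$ until $x\mapsto e^1[x,v[x]]$ is $(\eta/2,\gamma)$-small. Now apply Definition \ref{d-prol} to $f$.
\end{proof}

Our source of prolific fields is a hyperbolic set on which the mean drift can be chosen freely.

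\begin{proposition}\label{p-steer}
Let $f_0$ be a smooth vector field on $\R^3$ with flow $\varphi_t$, and let $\Gamma$ be a compact hyperbolic invariant set without equilibria. Let $g:\R^3\to\R^2$ be smooth and $v_0>0$. Suppose that for each $\rho>0$ there is $T_\rho$ with this property: for all $p\in\Gamma$ and $|v|\le v_0$ there is $\tilde p\in\Gamma$ such that
\begin{equation}\label{steer}
|\tilde p-p|\le\rho,\qquad\Big|\frac1t\int_0^tg(\varphi_s\tilde p)\,ds-v\Big|\le\frac{v_0}{100}\quad\text{for }t\ge T_\rho .
\end{equation}
Then the system $\dot z=f_0(z)$, $\dot y=g(z)$ is prolific.
\end{proposition}
\begin{proof}
Write $x=(z,y)$ and $f=(f_0,g)$. Let $E^s\oplus E^0\oplus E^u$ be the splitting over $\Gamma$, where $E^0$ is spanned by $f_0$. Choose $\gamma>0$ so that the rates of contraction and expansion exceed $4\gamma$. We shall choose a large $\Theta$, then a small $\rho$, and take $\eta=\rho^2$. Constants $C$ are independent of $\Theta,\rho,N,T$, while $C_\Theta$ may depend on $\Theta$. Put $t_k=k\Theta$.

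{\it Step 1. A linear estimate.} A \emph{reference path} is a map $\zeta:[0,t_k]\to\Gamma$ which follows the flow, except for jumps of size at most $\sqrt\rho$ at the times $t_i$. For $d=(d^z,d^y)$ consider the problem
\begin{equation}\label{bvp}
\dot d=Df(\zeta)d+h,\qquad d^y(0)=0,\quad d^z(0)\in E^u,\quad d^z(t_k)\in E^s\oplus E^0 .
\end{equation}
We claim that it is solvable with $\|d\|_\gamma+\|\dot d\|_\gamma\le C\|h\|_\gamma$, uniformly in $k$.

The splitting is continuous. So at each jump there is a linear map, tending to the identity as $\rho\to0$, which carries the old splitting to the new one. Insert these maps in the equation for $d^z$. The resulting evolution preserves the splitting and loses at most a fixed factor per interval. For large $\Theta$ its Green function is therefore bounded by $Ce^{\gamma(t-s)/2}$ for $t>s$ and by $Ce^{-2\gamma(s-t)}$ for $t<s$. This gives the estimate for the modified problem. Removing the inserted maps adds impulses $o(1)d^z(t_i)$, which are handled by a Neumann series. We then obtain $d^y$ by integration.

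{\it Step 2. Extending a solution.} A bar denotes the extension of a path by a constant up to time $T$. We construct inductively paths $x^k=(z^k,y^k)$ and reference paths $\zeta_j$ on $[0,t_k]$, and points $p_j\in\Gamma$, such that
\[
\dot x^k_j=f(x^k_j)+e_j[\bar x^k]\ \text{ on }[0,t_k],\qquad|z^k_j(t_k)-p_j|\le\rho,\qquad|p_j-\zeta_j(t_k-)|\le C\rho .
\]
At $k=0$ we start from $z_j=p_j\in\Gamma$ and $y_j=0$.

Given $x^k$, choose any $\tilde p_j\in\Gamma$ within $\rho$ of $p_j$. On $[t_k,t_{k+1}]$ set $\zeta_j(t)=\varphi_{t-t_k}\tilde p_j$, and extend $x^k$ to a path $\hat x$ by
\[
\hat z_j(t)=\zeta_j(t)+(1+t_k-t)_+\big(z_j^k(t_k)-\tilde p_j\big),\qquad\frac{d\hat y_j}{dt}=g(\zeta_j).
\]
In the norm $e^{\gamma t_k}\|\cdot\|_\gamma$ the defect of $\hat x$ in the equation on $[0,t_{k+1}]$ is at most $C\rho$. Indeed, it is $O(\rho)$ after $t_k$. Before $t_k$ it comes only from the change in the argument of $e$, so its norm is $O(\eta)$.

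We seek $x^{k+1}=\hat x+d$, where each $d_j$ satisfies the boundary conditions of \eqref{bvp} on $[0,t_{k+1}]$. Step 1 and the contraction principle give a solution with
\begin{equation}\label{corr}
|d(t)|+|\dot d(t)|\le C\rho\,e^{\gamma(t-t_k)} .
\end{equation}
To justify this, note that by \eqref{corr} the corrections made at any given time add up to at most $C_\Theta\rho$. So all paths involved stay within $C_\Theta\rho$ of $\zeta$, and the terms omitted in \eqref{bvp} have Lipschitz constant at most $C_\Theta\rho+C\eta$.

On $[t_k,t_{k+1}]$ the difference $z_j^{k+1}-\zeta_j$ starts with size $C\rho$ and solves the variational equation up to $C_\Theta\rho^2$. At $t_{k+1}$ its unstable component is zero. Its stable component is at most $Ce^{-4\gamma\Theta}\rho+C_\Theta\rho^2\le\rho/2$; this fixes $\Theta$. Its remaining component is $\alpha_jf_0$ with $|\alpha_j|\le C\rho$. So the new points $p_j=\varphi_{\Theta+\alpha_j}\tilde p_j$ complete the induction.

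{\it Step 3. Steering.} Let $\tau=m\Theta\ge T_\rho$, and group the steps into blocks of $m$. Suppose that $|y_j|\le v_0\tau/2$ at the start of a block. For each $j$ choose one of the two targets $y^*_j=(\pm v_0\tau/4,0)$. At the first step of the block take $\tilde p_j$ from \eqref{steer} with $v=(y_j^*-y_j)/\tau$. At the other steps take $\tilde p_j=p_j$.

During the block, $\zeta_j$ follows one orbit, up to $m$ time shifts of size $C\rho$. So at its end, even after all later corrections,
\[
|y_j-y_j^*|\le\frac{v_0\tau}{100}+C_\Theta\rho m\le\frac{v_0\tau}{10},
\]
provided $\rho$ is small. The procedure can therefore be repeated. All paths used have $z_j$ within distance one of $\Gamma$, $|y_j|\le C\tau$, and bounded speed. This determines $K$ and $S$. The $2^{NT/\tau}$ choices of targets give solutions at mutual distance at least $r=v_0\tau/4$.
\end{proof}

\section{An entropy bound}\label{s-ent}

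Lemma \ref{l-long} and \eqref{XH} lead to the following system for an isolated \emph{cluster} of hills $0,\dots,k$, seen in a frame rising with speed $V_*$:
\begin{equation}\label{cluster}
\begin{aligned}
\dot a_j&=F(l_j)+G(r_j)-V_*,&\qquad r_j&=a_j-a_{j+1},\\
\dot b_j&=G(l_j)+F(r_j)-V_*,& l_j&=b_j-b_{j-1}.
\end{aligned}
\end{equation}
Here $l_0=r_k=\infty$, meaning that the corresponding terms are absent. We shall prove that \eqref{cluster} is prolific for some $k$ and $V_*$. We begin with a simple system and enlarge it by Lemma \ref{l-slave}.

\subsection{A pair of Shilnikov loops}

\begin{lemma}\label{l-shil}
There are positive numbers $\theta,c,m$ such that the system
\begin{equation}\label{duffing}
\ddot\xi=\xi+c\dot\xi+\theta w-\xi^3,\qquad\dot w=\xi-w,
\end{equation}
together with the drift equations
\begin{equation}\label{drift}
\dot p=\xi,\qquad\dot q=\xi^2-m,
\end{equation}
is prolific. Moreover, $\Delta(\lambda)=(1+c\lambda-\lambda^2)(1+\lambda)+\theta$ has no roots in $(-\infty,0]$.
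\end{lemma}
\begin{proof}
{\it Step 1. The loops.} For $c=\theta=0$ the origin is hyperbolic and has the homoclinic orbit $\xi=\sqrt2\operatorname{sech}t$, with $w$ the corresponding bounded solution. The energy $\frac12\dot\xi^2-\frac12\xi^2+\frac14\xi^4$ has derivative $c\dot\xi^2+\theta w\dot\xi$. So the splitting of the stable and unstable manifolds, measured by the energy, is
\[
c\int\dot\xi^2+\theta\int w\dot\xi+O(c^2+\theta^2)=c\int\dot\xi^2-\theta\int\dot w^2+O(c^2+\theta^2).
\]
By the implicit function theorem the loop persists for $c=c_1\theta+O(\theta^2)$, where $c_1>0$. Its negative is a second loop. For small $\theta$ the integrals $I_1=\int\xi\,dt$ and $I_2=\int\xi^2\,dt$ along the first loop are positive.

The eigenvalues at the origin are the roots of $\Delta$. One of them is $\lambda_u=1+\frac c2+\frac\theta4+O(\theta^2)$. The three roots have sum $c-1$ and product $1+\theta$. So the other two are $-\nu\pm\ii\omega$, with
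\[
\nu=1-\frac c4+\frac\theta8+O(\theta^2),\qquad\omega^2=\frac\theta2+O(\theta^2).
\]
Fix a small $\theta>0$. Then $\omega>0$ and $0<\nu<\lambda_u$.

{\it Step 2. A horseshoe.} This is Shilnikov's construction \cite{shil,holmes,tresser}, in the form we need. Belitskii's theorem \cite{bel} gives a $C^1$ linearisation at a hyperbolic equilibrium if $\re\lambda_i\neq\re\lambda_j+\re\lambda_k$ whenever $\re\lambda_j<0<\re\lambda_k$. This condition holds here. So we have coordinates $(\zeta,Z)\in\mathbb C\times\R$, covering $|\zeta|,|Z|\le2$, in which $\dot\zeta=(-\nu+\ii\omega)\zeta$ and $\dot Z=\lambda_uZ$.

The flow along the loop $s=\pm1$ maps a neighbourhood of $\zeta=0$ in the plane $Z=s$ to the cylinder $|\zeta|=1$. Write this local $C^1$ diffeomorphism as $\zeta\mapsto(e^{\ii\Phi_s(\zeta)},Z_s(\zeta))$. Then $Z_s(0)=0$ and $dZ_s(0)\neq0$.

Suppose that an orbit follows the loop $s_k$, enters the cylinder at angle $\phi_k$, and leaves it after time $T_k$. It leaves at $\zeta_k=e^{\ii\phi_k+(-\nu+\ii\omega)T_k}$. The conditions for a complete orbit are
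\begin{equation}\label{cross}
\phi_{k+1}=\Phi_{s_{k+1}}(\zeta_k),\qquad e^{\nu T_k}Z_{s_{k+1}}(\zeta_k)=s_{k+2}\,e^{\nu T_k-\lambda_uT_{k+1}} .
\end{equation}
Fix $1<\varkappa<\lambda_u/\nu$. Prescribe any sequence of symbols $(s_k,\varkappa_k)\in\{\pm1\}\times\{1,\varkappa\}$, and look for $T_k=\varkappa_kT_*+O(1)$. As $T_*\to\infty$, the equations \eqref{cross} approach, uniformly in $C^1$, the uncoupled equations
\[
\phi_k=\Phi_{s_k}(0),\qquad dZ_{s_{k+1}}(0)\big[e^{\ii(\phi_k+\omega T_k)}\big]=0 .
\]
These have a nondegenerate solution with $T_k-\varkappa_kT_*\in[0,\pi/\omega)$. For large $T_*$ the contraction principle gives a nearby solution of \eqref{cross}. It depends continuously on the symbols in the product topology. The corresponding orbits form a compact invariant set $\Gamma$ without equilibria.

A variation $\delta_k=(\delta\phi_k,\delta T_k)$ along such an orbit satisfies
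\[
\delta\phi_{k+1}=o(1)|\delta_k|,\qquad\delta\phi_k+\omega\,\delta T_k=o(1)\big(|\delta_k|+|\delta T_{k+1}|\big).
\]
So the return map strictly preserves and expands the cone $|\delta\phi|\le\omega|\delta T|/2$, and its inverse does the same to the complementary cone. Thus $\Gamma$ is hyperbolic.

{\it Step 3. Mean values.} The four constant sequences give periodic orbits. The means of $(\xi,\xi^2)$ over them, multiplied by $T_*$, tend to $(\pm I_1,I_2)$ and $(\pm I_1,I_2)/\varkappa$. These points are the vertices of a nondegenerate trapezium. So for a large fixed $T_*$ there are $m,v_0>0$ such that the convex hull of the four means of $g=(\xi,\xi^2-m)$ contains $\{|v|\le v_0\}$.

Periodic sequences made of four long constant blocks approximate every convex combination of these means. Choose finitely many whose means form a $v_0/200$-net of $\{|v|\le v_0\}$. Given a point of $\Gamma$, keep its symbols up to a large index depending only on $\rho$, and continue with one of these periodic sequences. This gives \eqref{steer}, and Proposition \ref{p-steer} applies.
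\end{proof}

\subsection{Ladders}

Let $\mathfrak q=e^{-2\pi/\sqrt3}$ and $\cT=\{-\mathfrak q^i:i\in\Z\}$. A \emph{ladder} is a system
\begin{equation}\label{ladder}
\omega_0\dot\xi=U_n-a\xi^3,\qquad U_i-t_i\dot U_i=U_{i-1}-\omega_i\dot\xi\quad(1\le i\le n),\qquad U_0=0,
\end{equation}
together with \eqref{drift} for some $m$. Here $a,\omega_0>0$, the other weights $\omega_i$ are real, and $t_i\in\cT$.

\begin{lemma}\label{l-ladder}
For every $\beta>0$ there is a prolific ladder with $a=\frac23$, $\omega_0=1$ and $\omega_i\in\{1,-\beta\}$ for $i\ge1$.
\end{lemma}
\begin{proof}
{\it Step 1. A prolific ladder with real weights.} Write \eqref{duffing} as $\dot z=\mathbf Az+\mathbf b\xi^3$, $\xi=\mathbf c\cdot z$. Then $\mathbf c\cdot\mathbf b=0$, and the transfer function from $\xi^3$ to $\xi$ is $\mathbf c\cdot(\lambda-\mathbf A)^{-1}\mathbf b=(1+\lambda)/\Delta(\lambda)$. Replace $\mathbf b$ by $\mathbf b_1=\mathbf b+\vartheta\mathbf A\mathbf b$, with a small $\vartheta\in-\cT$. The system remains prolific, and the transfer function is multiplied by $1+\vartheta\lambda$.

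Next, for a small $\varsigma\in-\cT$, consider \eqref{drift} with
\begin{equation}\label{aug}
\dot z=\mathbf Az+\mathbf b_1(\xi^3+\varsigma Y),\qquad\dot Y=\xi^3 .
\end{equation}
Since $-\mathbf c\cdot\mathbf A^{-1}\mathbf b_1=1/(1+\theta)$, the linear function $y=(1+\theta)(p-\mathbf c\cdot\mathbf A^{-1}z)$ satisfies $\dot y=\xi^3+\varsigma Y$. For $v=\sqrt\varsigma\,(y-Y)$ we get
\[
\varsigma Y=\varsigma y-\sqrt\varsigma\,v,\qquad\dot v=\varsigma(-v+\sqrt\varsigma\,y).
\]
So this system is prolific, by the stable case of Lemma \ref{l-slave} with $\mu=\sqrt\varsigma$.

The transfer function of \eqref{aug} from $\xi^3$ to $\xi$ is
\begin{equation}\label{transfer}
\frac{(1+\lambda)(1+\vartheta\lambda)(\lambda+\varsigma)}{\lambda\,\Delta(\lambda)} .
\end{equation}
For a ladder with $a=1$, put $D_i=\prod_{j\le i}(1-t_j\lambda)$. Its transfer function is
\[
-\frac{D_n}{\lambda\big(\omega_0D_n+\sum_{i=1}^n\omega_iD_{i-1}\big)} .
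\]
Take $n=3$ and $(t_1,t_2,t_3)=(-1,-\vartheta,-1/\varsigma)$. The polynomials $D_0,\dots,D_3$ form a basis of the cubics, so we can choose the weights to obtain \eqref{transfer}. Comparison at $\lambda=\infty$ gives $\omega_0=1/\vartheta>0$.

There is no cancellation in \eqref{transfer}. So both four-dimensional systems are minimal realisations of it, and any two minimal realisations are linearly conjugate \cite{kalman}. The conjugacy preserves the input and the output $\xi$, so it also conjugates the nonlinear systems. Thus this ladder is prolific.

{\it Step 2. Splitting a weight.} Take a prolific ladder with $a=1$, and let $\omega_i=\omega'+\omega''$ for some $i\ge1$. Replace the $i$-th equation by
\[
\tilde U-t_*\dot{\tilde U}=U_{i-1}-\omega'\dot\xi,\qquad U_i-t_i\dot U_i=\tilde U-\omega''\dot\xi,
\]
where $t_*\in\cT$ is small. Here $\dot\xi$ is a polynomial in the old variables. The new variable $v=\tilde U-U_{i-1}+\omega'\dot\xi$ satisfies $t_*\dot v=v+O(t_*)$, and at $v=0$ we recover the old ladder. By Lemma \ref{l-slave} the longer ladder is prolific.

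If $\omega_0=\omega'+\omega''$ with $\omega''>0$, we use instead
\[
\tilde U-t_*\dot{\tilde U}=U_n-\omega'\dot\xi,\qquad\omega''\dot\xi=\tilde U-\xi^3 .
\]
Now $v=(\tilde U-\xi^3)/\omega''-(U_n-\xi^3)/\omega_0$ satisfies $t_*\omega''\dot v=\omega_0v+O(t_*)$, and the conclusion is the same.

{\it Step 3.} Let $\alpha>0$ be small. Change the weights of Step 1 by $O(\alpha)$, so that $\omega_0$ becomes a positive integer multiple of $\alpha$, and each other weight becomes a positive integer multiple of $\alpha$ or of $-\beta\alpha$. The ladder is still prolific. After finitely many splittings we have $\omega_0=\alpha$, and all other weights are $\alpha$ or $-\beta\alpha$. Finally, divide $\xi$ by $\sqrt{2\alpha/3}$ and $U_i$ by $\alpha\sqrt{2\alpha/3}$, and rescale $p,q,m$ accordingly.
\end{proof}

\subsection{A prolific cluster}

\begin{proposition}\label{p-cluster}
System \eqref{cluster} is prolific for some $k$ and $V_*$.
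\end{proposition}
\begin{proof}
Put $P_j=\psi(l_j)+\psi(r_j)$ and $Q_j=\psi'(l_j)-\psi'(r_j)$. Then $\dot a_j=P_j-Q_j-V_*$ and $\dot b_j=P_j+Q_j-V_*$, so
\begin{equation}\label{valley}
\dot l_{j+1}-\dot r_j=2(P_{j+1}-P_j).
\end{equation}
From \eqref{psi} we have $\psi(s)=1-\frac12s^2+\frac16s^3+O(s^4)$. Hence, near $s=0$,
\begin{equation}\label{taylor}
\psi=1-\tfrac12(\psi')^2+\tfrac13(\psi')^3+O\big((\psi')^4\big).
\end{equation}

{\it Step 1. Three kinds of hills.} Let $s_1$ be the first positive solution of $\psi=\frac12$. The function $G$ vanishes at $s_0=2\pi/(3\sqrt3)$, and $\psi\ge\psi(s_0)=e^{-\pi/(3\sqrt3)}>\frac12$ on $[0,s_0]$. So $s_0<s_1$, and $G'=-\psi$ gives $G(s_1)<0$. The quantity $\psi^2+(\psi')^2$ decreases, so $\psi'(s_1)>-1$. Therefore
\[
-\frac12<G(s_1)<0,\qquad\beta:=-1-\frac1{2G(s_1)}>0 .
\]
We use hills close to one of the following types, all of which have $(P,Q)=(1,0)$:
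\[
\mathrm R:\ (l,r)=(\infty,0),\qquad\mathrm S:\ (l,r)=(s_1,s_1),\qquad\mathrm L:\ (l,r)=(0,\infty).
\]

Take the ladder of Lemma \ref{l-ladder} for this $\beta$. From left to right, the cluster consists of hills $\mathrm R_0,\dots,\mathrm R_n$ of type R and one hill of type L. We insert a hill of type S just before $\mathrm R_i$ whenever $\omega_i=-\beta$. The last hill has index $k$.

Since $\psi(s+4\pi/\sqrt3)=\mathfrak q\psi(s)$, the negative values of $\psi'$ at the zeros of $\psi$ form a positive multiple of $\cT$. So along a sequence $\mu\to0$ there are zeros $l_i^*$ of $\psi$ with $\psi'(l_i^*)=\mu^2/(2t_i)$, $1\le i\le n$. Take $V_*=1-\mu^2m/2$. Define the slow variables $\xi,U_i,p,q$ by
\[
Q_k=\mu\xi,\qquad l(\mathrm R_i)=l_i^*+\mu(2t_iU_i-\xi),\qquad p=\tfrac\mu2(b_k-a_k),\qquad q=-(a_k+b_k).
\]

{\it Step 2. The fast variables.} Call the lengths $r_0,\dots,r_{k-1}$, and the lengths $l_j$ of the S hills, \emph{stiff}. Let $\mathbf B$ be the Jacobian of their velocities with respect to themselves, when all hills have exactly the types above. We have $G'=-\psi$ and $F'=\psi+2\psi'$. The matrix $\mathbf B$ is block triangular, with one diagonal block for each R hill. The block is $(-1)$ unless an S hill follows. In that case, in the variables $r(\mathrm R),l(\mathrm S),r(\mathrm S)$, it is
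\[
\begin{pmatrix}-1&-f&\frac12\\-1&-\frac12&f\\0&f&-\frac12\end{pmatrix},\qquad f=F'(s_1)=2G(s_1)-\tfrac12<-\tfrac12 .
\]
This block has trace $-2$ and determinant $f^2-\frac14>0$. So it has no eigenvalue on the imaginary axis, and neither has $\mathbf B$.

By the implicit function theorem we may replace the stiff lengths by the vector $d$ of their velocities divided by $\mu^3$. On any bounded set, $(\xi,U,p,q,d)$ are coordinates for small $\mu$. The stiff lengths are within $O(\mu)$ of their base values. They are smooth in the coordinates and in $\mu$, because $\psi(l_i^*+s)/\psi'(l_i^*)$ is a fixed function of $s$. All remainders below are smooth in the same sense.

{\it Step 3. Expansion.} On an R or L hill, \eqref{taylor} gives $P_j=1-\frac12Q_j^2+O(\mu^3)$. The numbers $P_j-Q_j$ agree up to $O(\mu^3)$, because $\dot r_j=O(\mu^3)$. Hence $Q_j=\mu\xi+O(\mu^3)$ on these hills. On $\mathrm R_i$, $i\ge1$, it follows that
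\[
\psi(l)=\mu^3\Big(U_i-\frac\xi{2t_i}\Big)+O(\mu^4),\qquad\psi'(r)=-\mu\xi+\frac{\mu^2}{2t_i}+O(\mu^3).
\]
Using \eqref{taylor} again, and recalling that $U_0=0$, we obtain for $0\le i\le n$
\begin{equation}\label{P}
\begin{aligned}
P(\mathrm R_i)&=1-\tfrac12\mu^2\xi^2+\mu^3\big(U_i-\tfrac13\xi^3\big)+O(\mu^4),\\
P_k&=1-\tfrac12\mu^2\xi^2+\tfrac13\mu^3\xi^3+O(\mu^4).
\end{aligned}
\end{equation}
A prime on a coordinate will denote the derivative in the slow time $\mu^2t$. We have $p'=\xi$, $q'=\xi^2-m+O(\mu)$ and $\mu^{-3}\dot l_k=-\xi'+O(\mu)$. Let $d_\circ=\mu^{-3}\dot r_{k-1}$ be the last component of $d$, and put $\Xi=U_n-\frac23\xi^3$. Then \eqref{valley} with $j=k-1$ gives
\[
\xi'=2\Xi-d_\circ+O(\mu).
\]

Let $d^*$ be the vector with entry $1$ for each $r(\mathrm R)$, entry $1/(2G(s_1))$ for each $r(\mathrm S)$, and entry $-1/(2G(s_1))$ for each $l(\mathrm S)$. Displace the stiff lengths by $d^*$ and $l_k$ by $-1$. To first order this changes every $(P_j,Q_j)$ by $(0,1)$, so it does not change the velocity of any length. Differentiating the velocities in time, we therefore find
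\[
\mu^2d'=\mathbf B(d-d^*\xi')+O(\mu).
\]
Among the stiff velocities only $\dot r_{k-1}$ depends on $l_k$, with derivative $-1$. So $\mathbf Bd^*=(0,\dots,0,-1)^T$. For $v=d-d^*\Xi$ we obtain
\[
\xi'=\Xi-v_\circ+O(\mu),\qquad\mu^2v'=Av+O(\mu).
\]
Here $A$ is $\mathbf B$ with its last diagonal block $(-1)$ replaced by $(-2)$. It has no imaginary eigenvalues.

It remains to identify the slow equations at $v=0$ and $\mu=0$. There $\xi'=\Xi$ and $d=d^*\xi'$. Moreover $\mu^{-3}\dot l(\mathrm R_i)=2t_iU_i'-\xi'$. Sum \eqref{valley} from $\mathrm R_{i-1}$ to $\mathrm R_i$ and use \eqref{P}. If no S hill lies between them, then
\[
2t_iU_i'-2\xi'=2(U_i-U_{i-1}).
\]
If one does, the left-hand side has the extra term $-\xi'/G(s_1)$. These are the equations \eqref{ladder} with $\omega_i=1$ and $\omega_i=-\beta$ respectively. Lemma \ref{l-slave} with $\lambda_\mu=\mu^{-2}$ completes the proof.
\end{proof}

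\subsection{Proof of the main result}

Fix the cluster of Proposition \ref{p-cluster}, with its constants $K,S,\gamma,\eta,r,\tau$. Let $R$ bound all differences of coordinates of points of $K$.

{\it Step 1. A ring of clusters.} Place $N$ copies of the cluster around a circle, so that there are $n=2N(k+1)$ facets. Give the two outer facets of each copy the reference length $\Lambda+D$, where $D\in[D_0,D_0+1]$. Give all other facets the reference length $\Lambda$. Then $\sum\sigma_i\ell_i^0=0$, and the total length is $2N((k+1)\Lambda+D)$. For fixed $\Lambda$ and $D_0$, every sufficiently large number $\eps L$ has this form, with $N\ge c\eps L$.

Put $\hat t=\nu_\Lambda t/2$ and
\[
H_{2j}=2a_j(\hat t)+\big(\nu_\Lambda V_*-\tfrac\kappa2\big)t,\qquad H_{2j+1}=2b_j(\hat t)+\big(\nu_\Lambda V_*-\tfrac\kappa2\big)t .
\]
By \eqref{XH} and Lemma \ref{l-long}, equation \eqref{red} becomes $N$ copies of \eqref{cluster} with three errors. The outer facets contribute $O(e^{-D_0/2})$ in $C^1$. Lemma \ref{l-long} contributes $O(e^{-\Lambda/2})$ in $C^1$. Fix $D_0$ and $\Lambda>10R+10$ so that both are $(\eta/3,\gamma)$-small. This fixes $\ell_*$. The third error is $E/\nu_\Lambda$. By Proposition \ref{p-red}, with $S$ and $\gamma$ converted to the time $t$, it is $(\eta/3,\gamma)$-small for all small $\eps$, whatever $N$ and $T$ are.

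For each multiple $\hat T$ of $\tau$ we thus get $2^{N\hat T/\tau}$ solutions of \eqref{red} on $0\le\hat t\le\hat T$. The paths $H$ are $2r$-separated, and each gives a solution of \eqref{scaled}.

{\it Step 2. From heights to slopes.} Call two of these paths \emph{close} if their kink positions $X_i(H)$ always differ by less than $r'$. If $H$ and $\tilde H$ are both close to a given path, then $H_i-\tilde H_i$ changes by at most $4r'$ from one facet to the next. Choose at most $1+Cr'N$ facets so that every facet is within $r/(4r')$ steps of a chosen one. If $H\neq\tilde H$, they differ by at least $r$ on a chosen facet at some time.

The bounded $S$-Lipschitz scalar functions on $[0,\hat T]$ can be divided into $e^{C\hat T}$ classes of diameter less than $r/2$. So at most $\exp(C(1+r'N)\hat T)$ paths are close to a given one, with $C$ independent of $r'$. For a small fixed $r'$ and all large $N$, this is at most $2^{N\hat T/(2\tau)}$. We can therefore select $2^{N\hat T/(2\tau)}$ paths, no two of which are close.

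The kinks move by much less than the lengths of the facets. So by \eqref{shape}, for small $\eps$, any two of the corresponding solutions $u$ differ by at least $1$ at some point.

We now return to the original variables. There $\hat T$ is a fixed multiple of $\eps^5T'$, where $T'$ is the length of the time interval. Since $N\ge c\eps L$ and $\delta=2\eps^3$, we have proved the following for small $\delta$ and $L\ge C\delta^{-1/3}$. For arbitrarily large $T'$ there are at least $\exp(c\delta^2LT')$ solutions of \eqref{hcch} that are $1$-separated on $[0,L]\times[0,T']$. They take values in the set
\[
\cC=\{u\in\dot H^2_{per}:\ |u|\le2,\ \|u\|_{H^4}\le C(\delta,L)\},
\]
which is compact and independent of $T'$.

{\it Step 3. Eternal solutions.} Let $\cC_j$ be the set of values $u(0)$ of solutions that lie in $\cC$ for $|t|\le j$. These sets are compact, nonempty and decreasing. Their intersection $\cK$ is the union of the eternal trajectories in $\cC$. It is compact and invariant, so it lies in the global attractor.

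Fix $T>0$. Take a maximal family of trajectories in $\cK$ that are $\frac14$-separated on $[0,L]\times[0,T]$, and let $\mathfrak n$ be its cardinality. For each member, consider the initial data whose solutions differ from it by less than $\frac14$ on this rectangle. These $\mathfrak n$ open sets cover $\cK$, and hence they cover some $\cC_j$.

Label each solution from Step 2 by open sets that contain it at the times $j,j+T,j+2T,\dots$, up to $T'-j$. By compactness, a number of further labels independent of $T'$ describes it within $\frac14$ on the two end intervals of length $j$. Different solutions receive different labels. Therefore
\[
\exp(c\delta^2LT')\le C'\mathfrak n^{T'/T},
\]
with $C'$ independent of $T'$. Letting $T'\to\infty$, we obtain $\mathfrak n\ge\exp(c\delta^2LT)$. Since $H^2$ embeds in $L^\infty$, the bound for $h_{top}$ follows. Theorem \ref{main} is proved. \qed

\end{document}
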